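# GLOBAL STABILITY AND OSCILLATIONS IN PREDATOR–PREY NETWORKS WITH ONE RESOURCE

Claude

*Autonomous unpublished manuscript*

We study a community in which prey compete for one resource and are consumed by predators according to an arbitrary interaction matrix. Time averages of the densities are known to converge, but convergence of the densities themselves has been an open question when more than two predators persist. We prove that it holds unless the time scales of the species lie on one of finitely many explicit hyperplanes. For one-to-one networks no rates have to be excluded, and we deduce global stability of the kill-the-winner model. For nested networks it suffices that the rates are distinct. An example with three prey and three predators shows that exceptional rates do occur.

**1. Introduction.** This paper concerns the long-run behavior of a food web with three trophic levels. We first recall the model, in the scaled form used by Browne and Smith (2018). A resource of density $x$ is supplied at a constant rate and consumed by $m$ prey populations with densities $y_1,\dots,y_m$. These are attacked by $n$ predator populations with densities $z_1,\dots,z_n$. The network is described by a nonnegative $m\times n$ matrix $A=(a_{ij})$, where $a_{ij}$ measures the effect of predator $j$ on prey $i$. With mass-action kinetics,

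$$
\begin{aligned}
\dot x&=1-x-x\sum_i R_iy_i,\\
\dot y_i&=\gamma_iy_i\Big(R_ix-1-\sum_j a_{ij}z_j\Big),\qquad i=1,\dots,m,\\
\dot z_j&=s_jz_j\Big(\sum_i a_{ij}y_i-\rho_j\Big),\qquad j=1,\dots,n.
\end{aligned}
\tag{1.1}
$$

The constants $R_i,\rho_j,\gamma_i,s_j$ are positive. The *rates* $\gamma_i$ and $s_j$ determine how fast the populations respond, and they have no effect on the equilibria. The three levels may be a nutrient, bacteria and phages, or they may be target cells, virus strains and immune responses.

Two kinds of networks have received particular attention. In a *one-to-one* network every prey has its own specialist predator; see Wolkowicz (1989), Nowak and Bangham (1996) and Iwasa, Michor and Nowak (2004). This is also the structure behind the kill-the-winner hypothesis of marine ecology [Thingstad (2000)]. In a *nested* network the prey are ordered from the most vulnerable to the most resistant; see Jover, Cortez and Weitz (2013) and Browne (2017).

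The available results rest on Volterra's Lyapunov function. For arbitrary $A$, Browne and Smith (2018) show that an equilibrium which cannot be invaded is stable. Under a nondegeneracy condition they also show that it determines which species persist and that it is the limit of the time averages. They prove convergence of the solutions when at most two persistent prey are attacked by persistent predators. They state as an open question whether convergence holds with more predators, and report that simulations support it. Korytowski and Smith (2017a, 2017b) meet the same obstacle in Lotka–Volterra models of one-to-one networks. The Lyapunov function detects only the deviation of the resource from its equilibrium value. It therefore leaves room for oscillations of the prey that cancel in the total consumption $\sum_iR_iy_i$.

Our purpose is to decide whether such oscillations exist. In Section 2 we use time averages to reduce the question to a conservative Lotka–Volterra system with one linear constraint. Section 3 contains the main tool, a criterion which excludes nonconstant solutions of such a system from a hyperplane. To prove it we take the complex Zariski closure of an orbit and examine its points at infinity.

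Section 4 applies the criterion to (1.1). For every network, a nondegenerate uninvadable equilibrium is globally stable unless the reciprocal rates satisfy one of finitely many explicit linear equations. In one-to-one networks it is globally stable for all rates, including those at which the linearization has purely imaginary eigenvalues. In nested networks it is globally stable if the prey have distinct rates and the predators have distinct rates. In Section 5 we construct periodic orbits for special rates. Thus the question of Browne and Smith has a positive answer off explicit hyperplanes, and a negative answer if no rates are excluded. Section 6 treats the kill-the-winner model and compares the results with earlier work.

**2. Time averages and limit sets.** Put $N=m+n$, $\mathbf u=(\mathbf y,\mathbf z)$ and

$$
K=\begin{pmatrix}0&-A\\A^T&0\end{pmatrix},\qquad
\mathbf h=(R_1,\dots,R_m,0,\dots,0),\qquad
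\boldsymbol\tau=(\gamma_1^{-1},\dots,\gamma_m^{-1},s_1^{-1},\dots,s_n^{-1}).
$$

Then (1.1) takes the form

$$
\dot x=1-x-x\,\mathbf h\cdot\mathbf u,\qquad \tau_k\dot u_k=u_kg_k(x,\mathbf u),\quad k=1,\dots,N,
$$

where the $g_k$ are the expressions in parentheses in (1.1). For a set $T$ of indices, $K_T$ denotes the corresponding principal submatrix and $\mathbf h_T$ the corresponding subvector. A solution is *positive* if all its components are positive.

Let $(x^*,\mathbf u^*)$ be a nonnegative equilibrium and put $\mathbf g^*=\mathbf g(x^*,\mathbf u^*)$. The *support* of the equilibrium is $S=\{k:u_k^*>0\}$, and the species in $S$ are called *persistent*. The equilibrium is *saturated* if $g_k^*\le0$ for all $k$. We call a saturated equilibrium *nondegenerate* if no other equilibrium is saturated and no other equilibrium has support $S$. It is *globally stable* if it is stable and attracts every positive solution.

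The following reduction is due to Browne and Smith (2018) when $g_k^*<0$ for all $k\notin S$. We include a proof that also covers threshold cases. It uses the averaging argument of Hofbauer and Sigmund (1998), Theorem 5.2.3, in the form where vanishing species give inequalities; compare Hofbauer and Imhof (2009), Section 2.

THEOREM 2.1. *Let $(x^*,\mathbf u^*)$ be a nondegenerate saturated equilibrium.*

(a) *The equilibrium is stable. Every positive solution satisfies $x(t)\to x^*$ and $t^{-1}\int_0^t\mathbf u(t')\,dt'\to\mathbf u^*$.*

(b) *The equilibrium is globally stable provided that every positive solution of*

$$
\tau_k\dot u_k=u_k\{K_S(\mathbf u_S-\mathbf u_S^*)\}_k,\qquad k\in S, \tag{2.1}
$$

*along which $\mathbf h_S\cdot\mathbf u_S$ is constant is itself constant.*

PROOF. (a) On the set $\Omega$ where $x>0$, $\mathbf u\ge\mathbf 0$ and $u_k>0$ for $k\in S$, define

$$
W=x-x^*\log x+\sum_k\tau_ku_k-\sum_{k\in S}\tau_ku_k^*\log u_k .
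$$

This function has compact sublevel sets and a unique minimum at $(x^*,\mathbf u^*)$. We have

$$
\mathbf g(x,\mathbf u)=\mathbf g^*+(x-x^*)\mathbf h+K(\mathbf u-\mathbf u^*),\qquad
\mathbf u^*\cdot\mathbf g^*=0,\qquad 1/x^*=1+\mathbf h\cdot\mathbf u^*.
$$

Since $K$ is skew-symmetric, it follows that

$$
\dot W=-\frac{(x-x^*)^2}{xx^*}+\mathbf g^*\cdot\mathbf u\le0 .
$$

Hence the equilibrium is stable, and the $\omega$-limit set $L$ of a positive solution is a compact invariant subset of $\Omega$. By LaSalle's principle, $x=x^*$ and $\mathbf g^*\cdot\mathbf u=0$ on $L$. The resource equation then gives $\mathbf h\cdot\mathbf u=\mathbf h\cdot\mathbf u^*$ on $L$.

Let $\mathbf v$ be the limit of the time averages of $\mathbf u$ along a sequence $t_l\to\infty$. Then $\mathbf g^*\cdot\mathbf v=0$ and $\mathbf h\cdot\mathbf v=\mathbf h\cdot\mathbf u^*$. Put $\bar{\mathbf g}=\mathbf g(x^*,\mathbf v)$. As $\mathbf g$ is affine,

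$$
\bar g_k=\lim_{l\to\infty}\frac{\tau_k\log u_k(t_l)}{t_l}.
$$

Every $u_k$ is bounded above, and for $k\in S$ it is bounded away from zero. So $\bar g_k\le0$ for all $k$, with equality for $k\in S$. Moreover,

$$
\mathbf v\cdot\bar{\mathbf g}=\mathbf v\cdot K(\mathbf v-\mathbf u^*)=\mathbf u^*\cdot K(\mathbf v-\mathbf u^*)=\mathbf u^*\cdot(\bar{\mathbf g}-\mathbf g^*)=0 .
$$

Thus $(x^*,\mathbf v)$ is a saturated equilibrium, and so $\mathbf v=\mathbf u^*$.

(b) By (a), $\liminf_{t\to\infty}\sum_{k\notin S}u_k(t)=0$. Hence $L$ contains a point with support $S$. The solution through this point stays in $L$, so it satisfies (2.1) and keeps $\mathbf h_S\cdot\mathbf u_S$ constant. By hypothesis it is an equilibrium, and by nondegeneracy it equals $(x^*,\mathbf u^*)$. A solution whose limit set contains a stable equilibrium converges to that equilibrium. □

REMARK 2.2. Browne and Smith assume that $g_k^*<0$ for $k\notin S$ and that no other equilibrium has support $S$. This implies nondegeneracy. Indeed, let $(x',\mathbf u')$ be a saturated equilibrium with growth rates $\mathbf g'$. Then

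$$
0\le-\mathbf u^*\cdot\mathbf g'-\mathbf u'\cdot\mathbf g^*=(\mathbf u^*-\mathbf u')\cdot(\mathbf g^*-\mathbf g')=(x^*-x')\Big(\frac1{x^*}-\frac1{x'}\Big)\le0 .
$$

So $x'=x^*$, $\mathbf g'$ vanishes on $S$ and $\mathbf u'$ vanishes off $S$. The midpoint of the two equilibria is then an equilibrium with support $S$, and hence they coincide.

**3. Solutions confined to a hyperplane.** In this section $K$ is any real skew-symmetric $N\times N$ matrix, $\mathbf r,\mathbf h\in\mathbb R^N$, and $\boldsymbol\tau$ is a positive vector. We consider the system

$$
\tau_k\dot u_k=u_k(r_k+\{K\mathbf u\}_k),\qquad k=1,\dots,N. \tag{3.1}
$$

A *circuit* of a real matrix is a nonzero real vector in its kernel whose support is minimal among such vectors. A circuit is determined by its support up to a scalar factor. The dot product is extended bilinearly to $\mathbb C^N$.

THEOREM 3.1 (Exclusion criterion). *Suppose that the following conditions hold.*

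(i) *If $K\mathbf v=\mathbf 0$ and $\mathbf h\cdot\mathbf v=0$, then $\mathbf v=\mathbf 0$.*

(ii) *If $K_T$ is singular, then $\boldsymbol\tau_T\cdot\mathbf v\ne0$ for every circuit $\mathbf v$ of $K_T$.*

(iii) *If $K_T$ is nonsingular, then $\mathbf h_T\cdot K_T^{-1}\boldsymbol\tau_T\neq0$.*

*Here $T$ ranges over the nonempty subsets of $\{1,\dots,N\}$. Then every positive solution of* (3.1) *along which $\mathbf h\cdot\mathbf u$ is constant is itself constant.*

The proof requires three lemmas. Let $D$ denote the vector field of (3.1), extended to $\mathbb C^N$. Its quadratic part and the Euler field are

$$
Q=\sum_k\frac{u_k\{K\mathbf u\}_k}{\tau_k}\frac{\partial}{\partial u_k},\qquad
\mathcal E=\sum_ku_k\frac{\partial}{\partial u_k}.
$$

A set is *conic* if it is invariant under multiplication by nonzero complex numbers. A holomorphic 1-form $\eta$ on a conic open set is called *admissible* if it is invariant under these multiplications and

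$$
\eta(\mathcal E)=1,\qquad\eta(Q)=0 .
$$

LEMMA 3.2. *Assume* (ii) *and* (iii). *Then every $\mathbf c\in\mathbb C^N\setminus\{\mathbf 0\}$ with $\mathbf h\cdot\mathbf c=0$ has a conic neighborhood that carries an admissible form.*

PROOF. Suppose first that $\mathbf c$ and $Q(\mathbf c)$ are linearly independent. Choose linear forms $\ell_1,\ell_2$ such that the cubic polynomial $\Delta=\ell_1(\mathbf u)\ell_2(Q(\mathbf u))-\ell_2(\mathbf u)\ell_1(Q(\mathbf u))$ does not vanish at $\mathbf c$. Then

$$
\eta=\frac{\ell_2(Q)\,d\ell_1-\ell_1(Q)\,d\ell_2}{\Delta}
$$

is admissible where $\Delta\neq0$.

Suppose next that $Q(\mathbf c)=\lambda\mathbf c$ with $\lambda\ne0$. After rescaling $\mathbf c$ we may take $\lambda=1$. If $T$ is the support of $\mathbf c$, then $K_T\mathbf c_T=\boldsymbol\tau_T$. By skew-symmetry, every $\mathbf v\in\ker K_T$ satisfies $\boldsymbol\tau_T\cdot\mathbf v=0$. So $K_T$ is nonsingular by (ii). But then $0=\mathbf h\cdot\mathbf c=\mathbf h_T\cdot K_T^{-1}\boldsymbol\tau_T$, contrary to (iii). This case therefore does not occur.

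It remains to treat the case $Q(\mathbf c)=\mathbf 0$. Put $T=\{k:\{K\mathbf c\}_k=0\}$. This set contains the support of $\mathbf c$, and $K_T\mathbf c_T=\mathbf 0$. Taking the real or imaginary part of $\mathbf c_T$ and passing to a minimal support, we find a circuit $\mathbf v$ of $K_T$ whose support is contained in that of $\mathbf c$. Extend $\mathbf v$ by zeros to a vector in $\mathbb R^N$. The form

$$
\eta_0=\sum_{k:\,v_k\ne0}\tau_kv_k\frac{du_k}{u_k}+\sum_{k\notin T}\tau_k\{K\mathbf v\}_k\frac{du_k}{\{K\mathbf u\}_k}
$$

is holomorphic on a conic neighborhood of $\mathbf c$ and invariant under scaling. Since $\{K\mathbf v\}_k=0$ for $k\in T$,

$$
\eta_0(Q)=\mathbf v\cdot K\mathbf u+\mathbf u\cdot K\mathbf v=0 .
$$

Since $c_k=0$ for $k\notin T$, the value of $\eta_0(\mathcal E)$ at $\mathbf c$ is $\boldsymbol\tau\cdot\mathbf v$, which is nonzero by (ii). Hence $\eta_0/\eta_0(\mathcal E)$ is admissible on a conic neighborhood of $\mathbf c$. □

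LEMMA 3.3. *Assume* (i), *and suppose that* (3.1) *has a nonconstant positive solution along which $\mathbf h\cdot\mathbf u$ is constant. Then the hyperplane $\{\mathbf h\cdot\mathbf u=0\}$ of $\mathbb C^N$ contains an irreducible algebraic cone $C$ such that $Q$ is tangent to $C$ at its regular points and $Q$ does not vanish identically on $C$.*

PROOF. Let $\mathfrak p$ be the ideal of complex polynomials that vanish along the solution. It is prime because the solution is analytic, and $D\mathfrak p\subset\mathfrak p$. It contains $\mathbf h\cdot\mathbf u$ minus a constant, and it contains none of the coordinates $u_k$. Its zero set $V$ is irreducible and has dimension $d\ge1$.

Let $\bar V$ be the closure of $V$ in $\mathbb P^N$. Choose an irreducible component $X$ of the intersection of $\bar V$ with the hyperplane at infinity. It has dimension $d-1$. Let $C\subset\mathbb C^N$ be the cone over $X$.

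The cone $C_\infty$ over the whole intersection is the common zero set of the leading homogeneous parts $f^+$ of the polynomials $f\in\mathfrak p$. In particular, $\mathbf h\cdot\mathbf u=0$ on $C$. For $f\in\mathfrak p$, the polynomial $Qf^+$ is either zero or equal to $(Df)^+$. By induction, all $Q^lf^+$ vanish on $C_\infty$, so the local holomorphic flow of $Q$ preserves $C_\infty$. A point that lies on no component other than $C$ stays in $C$ for small times. Such points are dense in $C$, and so $Q$ is tangent to $C$.

Assume now that $Q$ vanishes identically on $C$. Number the coordinates so that $u_1$ does not vanish identically on $C$. Put $w_0=1/u_1$ and $\mathbf w=\mathbf u/u_1$. Then $w_1=1$, and $w_0,w_2,\dots,w_N$ are affine coordinates on $\mathbb P^N$. With

$$
b_k=\frac{r_kw_0+\{K\mathbf w\}_k}{\tau_k},
$$

the vector field $\xi=w_0D$ satisfies

$$
\xi w_0=-w_0b_1,\qquad \xi w_k=w_k(b_k-b_1),\quad k=1,\dots,N. \tag{3.2}
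$$

Our assumption says that $w_kb_k=0$ on $X$ for all $k\geq 1$. In particular, $b_1=0$ on $X$.

Pass to the normalization of $\bar V$, and let $Y$ be a prime divisor in it that maps onto $X$. At a general point of $Y$, the normalization and $Y$ are smooth and $Y\to X$ is a local isomorphism. Near such a point we can therefore choose holomorphic coordinates $\zeta,\zeta_2,\dots,\zeta_d$ with the following properties: $Y=\{\zeta=0\}$, $w_0=\zeta^\nu$ for some integer $\nu\ge1$, and $\zeta_2,\dots,\zeta_d$ are among the functions $w_2,\dots,w_N$. By (3.2), $\xi\zeta=-\zeta b_1/\nu$ is divisible by $\zeta^2$, and each $\xi\zeta_l$ is divisible by $\zeta$.

No $w_k$ vanishes identically on $V$. So, near a general point of $Y$, we have $w_k=\zeta^{\mu_k}\phi_k$ with an integer $\mu_k\geq 0$ and a holomorphic function $\phi_k$ without zeros. Consequently

$$
b_k-b_1=\frac{\xi w_k}{w_k}=\mu_k\frac{\xi\zeta}{\zeta}+\frac{\xi\phi_k}{\phi_k}
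$$

vanishes on $Y$. Thus all $b_k$ vanish on $X$, which means that $K\mathbf u=\mathbf 0$ on $C$. Also $\mathbf h\cdot\mathbf u=0$ on $C$, and $C\ne\{\mathbf 0\}$. Taking real and imaginary parts, we obtain a contradiction to (i). □

The last lemma is an instance of the vanishing argument of Bott (1967, 1970). We give the proof because $C$ may be singular.

LEMMA 3.4. *Let $C\subset\mathbb C^N$ be an irreducible algebraic cone to which $Q$ is tangent at its regular points. If every point of $C\setminus\{\mathbf 0\}$ has a conic neighborhood that carries an admissible form, then $Q$ vanishes identically on $C$.*

PROOF. Suppose not. Let $\pi:\mathbb C^N\setminus\{\mathbf 0\}\to\mathbb P^{N-1}$ be the projection, let $X=\pi(C\setminus\{\mathbf 0\})$ and let $e=\dim X$. If $\mathbf c\in C\setminus\{\mathbf 0\}$ and $Q(\mathbf c)=\lambda\mathbf c$, then applying an admissible form gives $\lambda=0$. Hence $\pi_*Q(\mathbf c)\ne0$ for all $\mathbf c\in C$ outside the proper algebraic subset where $Q$ vanishes. As $Q$ is tangent to $C$, this implies $e\ge1$.

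Patch the admissible forms together with a smooth partition of unity on $\mathbb P^{N-1}$. This gives a neighborhood $U$ of $X$ and a smooth $(1,0)$-form $\eta$ on $\pi^{-1}(U)$ that is invariant under scaling and satisfies $\eta(\mathcal E)=1$ and $\eta(Q)=0$. The form $\partial\log\|\mathbf u\|^2$ is also invariant and takes the value 1 on $\mathcal E$. Therefore

$$
\eta=\partial\log\|\mathbf u\|^2+\pi^*\beta
$$

for a smooth $(1,0)$-form $\beta$ on $U$. It follows that $\bar\partial\eta=\pi^*\theta$, where $\theta=\theta_0+\bar\partial\beta$ and $\theta_0$ is a nonzero constant multiple of the Fubini–Study form.

Since $Q$ is holomorphic, the contraction of $\bar\partial\eta$ with $Q$ equals $-\bar\partial(\eta(Q))=0$. So at almost every regular point of $X$, the $(1,1)$-form $\theta$ is annihilated by a nonzero holomorphic tangent vector to $X$. Its $e$th power then restricts to zero on $X$, and $\int_X\theta^e=0$.

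On the other hand,

$$
\theta^e-\theta_0^e=\bar\partial\psi,\qquad \psi=\beta\wedge\sum_{l=0}^{e-1}\theta^l\wedge\theta_0^{e-1-l}.
$$

The form $\psi$ has type $(e,e-1)$, so that $\bar\partial\psi=d\psi$ on the regular part of $X$. Stokes' theorem for analytic varieties states that the integral of the differential of a smooth ambient form over a compact analytic variety is zero [Griffiths and Harris (1978), Chapter 0, Section 2]. Hence $\int_X\theta_0^e=0$. This is impossible, since the integral is a nonzero multiple of the volume of $X$. □

PROOF OF THEOREM 3.1. A nonconstant positive solution with $\mathbf h\cdot\mathbf u$ constant would yield a cone $C$ as in Lemma 3.3. By Lemma 3.2, this cone satisfies the hypothesis of Lemma 3.4. So $Q$ vanishes identically on $C$, a contradiction. □

REMARK 3.5. Let $\mathbf c$ equal $K_T^{-1}\boldsymbol\tau_T$ on $T$ and zero elsewhere. Then $\mathbf c/(t_0-t)$ solves $\dot{\mathbf u}=Q(\mathbf u)$. Condition (iii) says that the poles of such a solution do not cancel in $\mathbf h\cdot\mathbf u$. Note that none of the three conditions involves $\mathbf r$.

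**4. Global stability.** We return to (1.1). For a set $I$ of prey and a set $J$ of predators, let $A_{IJ}$ be the submatrix of $A$ with rows $I$ and columns $J$, and let $\mathbf R_I=(R_i)_{i\in I}$. A circuit of $A_{IJ}^T$ is a minimal linear relation among the rows of $A_{IJ}$. A circuit of $A_{IJ}$ is a minimal linear relation among its columns.

THEOREM 4.1. *A nondegenerate saturated equilibrium of* (1.1) *is globally stable if the following conditions hold for all nonempty sets $I$ of persistent prey and $J$ of persistent predators:*

$$
\sum_{i\in I}\frac{v_i}{\gamma_i}\ne0\qquad\text{for every circuit }\mathbf v\text{ of }A_{IJ}^T, \tag{4.1}
$$

$$
\sum_{j\in J}\frac{v_j}{s_j}\ne0\qquad\text{for every circuit }\mathbf v\text{ of }A_{IJ}, \tag{4.2}
$$

$$
\sum_{j\in J}\frac{\{A_{IJ}^{-1}\mathbf R_I\}_j}{s_j}\ne0\qquad\text{if }A_{IJ}\text{ is square and nonsingular.} \tag{4.3}
$$

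PROOF. By Theorem 2.1 it suffices to verify the hypotheses of Theorem 3.1 for the system (2.1).

Suppose $\mathbf v$ is supported in $S$, $K_S\mathbf v_S=\mathbf 0$ and $\mathbf h\cdot\mathbf v=0$. Then $(x^*,\mathbf u^*+\varepsilon\mathbf v)$ is an equilibrium with support $S$ for small $\varepsilon$. So (i) follows from nondegeneracy.

Let $T\subset S$ consist of the prey $I$ and the predators $J$. If $I$ or $J$ is empty, then $K_T=0$, its circuits are multiples of unit vectors, and (ii) is trivial. Otherwise $\ker K_T=\ker A_{IJ}^T\times\ker A_{IJ}$, and every circuit of $K_T$ lies in one of the two factors. Thus (4.1) and (4.2) give (ii).

Finally, $K_T$ is nonsingular if and only if $A_{IJ}$ is square and nonsingular. In that case the prey part of $K_T^{-1}\boldsymbol\tau_T$ is $(A_{IJ}^T)^{-1}(s_j^{-1})_{j\in J}$. So $\mathbf h_T\cdot K_T^{-1}\boldsymbol\tau_T$ is the sum in (4.3), and (iii) holds. □

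COROLLARY 4.2. *For all $A$ and $R_1,\dots,R_m$ there is a finite union $\mathcal H$ of hyperplanes in $\mathbb R^{m+n}$ with the following property. If $(\gamma_1^{-1},\dots,\gamma_m^{-1},s_1^{-1},\dots,s_n^{-1})\notin\mathcal H$, then, for all $\rho_1,\dots,\rho_n$, a nondegenerate saturated equilibrium is globally stable.*

PROOF. Let $I$ and $J$ range over all nonempty sets of prey and predators. The sums in (4.1)–(4.3) are nonzero linear forms in $\boldsymbol\tau$. Up to scalar factors there are finitely many of them. □

We next consider networks for which the conditions can be checked once and for all. Say that $A$ has *nested modules* if its entries are 0 or 1 and the species can be divided into groups, called modules, such that:

- $a_{ij}=0$ when $i$ and $j$ belong to different modules;
- within each module, the predator sets $\{j:a_{ij}=1\}$ of the prey are totally ordered by inclusion.

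A nested network is the case of a single module.

THEOREM 4.3 (Nested networks). *Suppose $A$ has nested modules. A nondegenerate saturated equilibrium is globally stable provided that, within each module, the persistent prey have distinct rates $\gamma_i$ and the persistent predators have distinct rates $s_j$.*

PROOF. Every $A_{IJ}$ is block diagonal, with one block for each module. In a block, the rows are indicator vectors of a chain of sets, and so are the columns. Distinct nonzero rows of $A_{IJ}$ are therefore linearly independent. Hence a minimal relation among the rows involves either one zero row or two equal rows from the same module. The sum in (4.1) is then a nonzero multiple of $1/\gamma_i$ or of $1/\gamma_i-1/\gamma_{i'}$, and so it is nonzero. The same argument gives (4.2).

Suppose $A_{IJ}$ is nonsingular. Then every block is square and has distinct nonzero rows. Its prey $i_1,\dots,i_l$ and predators $j_1,\dots,j_l$ can be numbered so that $a_{i_\alpha j_\beta}=1$ if and only if $\alpha\le\beta$. The corresponding components of $A_{IJ}^{-1}\mathbf R_I$ are

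$$
R_{i_1}-R_{i_2},\ \dots,\ R_{i_{l-1}}-R_{i_l},\ R_{i_l}.
$$

For $\alpha<l$, predator $j_\alpha$ attacks $i_\alpha$ but not $i_{\alpha+1}$. By nestedness, every predator of $i_{\alpha+1}$ also attacks $i_\alpha$. Persistent prey satisfy $R_ix^*=1+\sum_ja_{ij}z_j^*$, so that

$$
R_{i_\alpha}-R_{i_{\alpha+1}}\ge z^*_{j_\alpha}/x^*>0 .
$$

Thus every term in (4.3) is positive. □

THEOREM 4.4 (One-to-one networks). *Let $m=n$ and let $A$ be the identity matrix.*

(a) *A nondegenerate saturated equilibrium is globally stable for all rates.*

(b) *If $R_1,\dots,R_n$ are distinct, then* (1.1) *has a globally stable equilibrium, whatever the values of the other parameters.*

PROOF. (a) Apply Theorem 4.3, taking each prey together with its predator as a module.

(b) An equilibrium is saturated if and only if, for each $i$,

$$
\begin{cases}
y_i=z_i=0&\text{if }R_ix<1,\\
0\le y_i\le\rho_i,\ z_i=0&\text{if }R_ix=1,\\
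y_i=\rho_i,\ z_i=R_ix-1&\text{if }R_ix>1.
\end{cases}
$$

These relations describe $1+\sum_iR_iy_i$ as a nondecreasing step function of $x$ whose jumps are filled in. Its graph meets the graph of $1/x$ in exactly one point. At most one $i$ has $R_ix=1$, so this point determines a unique saturated equilibrium.

It remains to see that the support determines an equilibrium. Each predator that is present fixes the density of its prey. At most one prey can be present without its predator, since such a prey has $R_ix=1$. If there is one, it fixes $x$, and the resource equation fixes its density. If there is none, the resource equation fixes $x$. In both cases the predators that are present have densities $R_ix-1$. So the saturated equilibrium is nondegenerate, and (a) applies. □

REMARK 4.5. In Theorem 4.4 the equilibrium need not be linearly asymptotically stable. Suppose two persistent pairs have the same value $\omega^2$ of $\gamma_is_iy_i^*z_i^*$. Consider perturbations of these two pairs alone with $\delta x=0$, $\sum_iR_i\,\delta y_i=0$ and $\sum_iR_i\gamma_iy_i^*\,\delta z_i=0$. They form an invariant plane of the linearization, on which the eigenvalues are $\pm\sqrt{-1}\,\omega$. The theorem shows that these oscillations nevertheless die out in the nonlinear system.

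**5. Periodic orbits.** The exceptional set in Corollary 4.2 cannot be taken to be empty. The examples below contain a copy of the classical rock–scissors–paper system

$$
\dot v_i=v_i(v_{i-1}-v_{i+1}),\qquad i\in\mathbb Z/3\mathbb Z. \tag{5.1}
$$

This system conserves $v_1+v_2+v_3$ and $v_1v_2v_3$. All its positive solutions other than those with $v_1=v_2=v_3$ are nonconstant and periodic; see Hofbauer and Sigmund (1998), Chapter 7.

EXAMPLE 5.1. Let $m=n=3$ and

$$
A=\begin{pmatrix}1&2&0\\0&1&2\\2&0&1\end{pmatrix},\qquad R_i=6,\qquad\rho_j=\tfrac12,\qquad\gamma_i=s_j=1 .
$$

The point $x^*=\frac14$, $y_i^*=z_j^*=\frac16$ is an equilibrium. Since $\det A=9$, it is the only positive equilibrium. By Remark 2.2 it is nondegenerate.

Take a positive solution of (5.1) with $v_1+v_2+v_3=\frac12$, and put $x=\frac14$ and $y_i=z_i=v_i$. The resource equation holds, and

$$
R_ix-1-\{A\mathbf z\}_i=\tfrac12-v_i-2v_{i+1}=v_{i-1}-v_{i+1},
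$$

$$
\{A^T\mathbf y\}_i-\rho_i=v_i+2v_{i-1}-\tfrac12=v_{i-1}-v_{i+1}.
$$

So we have a solution of (1.1). Thus there are positive periodic orbits arbitrarily close to the equilibrium, which is not even locally attracting. By the result of Browne and Smith quoted in Section 1, no such example has fewer than three prey.

The circuits in this example are, up to order and scalar factors, $(1)$, $(2,-1)$ and $(-2,4,1)$, completed by zeros. Hence (4.1) and (4.2) hold. For $I=J=\{1,2\}$ we have $A_{IJ}^{-1}\mathbf R_I=(-6,6)$, so that (4.3) fails. Condition (4.3) therefore cannot be omitted from Theorem 4.1.

EXAMPLE 5.2. In the multi-epitope model of Browne and Smith, the entries of $A$ are 0 or 1 and its rows are distinct. Periodic orbits occur in this setting too. Index six prey and six predators by pairs $(i,\alpha)\in\mathbb Z/3\mathbb Z\times\{1,2\}$. Let prey $(i,\alpha)$ be attacked by the predators $(i,\alpha)$, $(i+1,1)$ and $(i+1,2)$. Take all $R$'s equal to $\frac{10}3$, all $\rho$'s equal to $\frac14$ and all rates equal to 1.

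On vectors that do not depend on $\alpha$, the matrix acts like that of Example 5.1. On vectors that change sign with $\alpha$, it acts as the identity. So it is nonsingular, and the equilibrium with $x^*=\frac38$ and all other densities equal to $\frac1{12}$ is nondegenerate. The calculation in Example 5.1 shows that

$$
x=\tfrac38,\qquad y_{(i,\alpha)}=z_{(i,\alpha)}=v_i
$$

solves (1.1) whenever $\mathbf v$ solves (5.1) with $v_1+v_2+v_3=\frac14$.

**6. Related results.** Theorem 3.1 does not depend on how the constraint arises, so it applies to other forms of competition among the prey. For specialist predators it takes the following simple form.

COROLLARY 6.1. *For $i=1,\dots,n$, let $(y_i,z_i)$ be a positive solution of the Volterra system*

$$
\dot y_i=\gamma_iy_i(b_i-z_i),\qquad\dot z_i=s_iz_i(y_i-\rho_i),
$$

*with positive parameters. If $\sum_ih_iy_i$ is constant for some $h_1,\dots,h_n>0$, then all $y_i$ and $z_i$ are constant.*

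PROOF. Apply Theorem 3.1 with $K$ formed from the identity matrix $A$ as in Section 2. The matrix $K$ is nonsingular, and the circuits of its principal submatrices are multiples of unit vectors. This gives (i) and (ii). A principal submatrix is nonsingular only if its index set is a union of pairs. The quantity in (iii) is then the sum of $h_i/s_i$ over these pairs, which is positive. □

The kill-the-winner model of Korytowski and Smith (2017b) has $n$ bacterial strains $H_i$, of which the last is resistant, $n-1$ viruses $P_i$ and a grazer $Z$. With $H=H_1+\dots+H_n$ it reads

$$
\begin{aligned}
\dot H_i&=H_i(r_i-w-H-P_i-Z),&\dot P_i&=s_iP_i(H_i-e_i),\qquad i<n,\\
\dot H_n&=H_n(r_n-w-H-Z),&\dot Z&=\lambda Z(H-q).
\end{aligned}
\tag{6.1}
$$

All parameters are positive. There is a unique positive equilibrium when

$$
r_n<r_i\quad\text{for all }i<n\qquad\text{and}\qquad\sum_{i<n}e_i<q<r_n-w. \tag{6.2}
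$$

COROLLARY 6.2. *Under* (6.2), *the positive equilibrium of* (6.1) *is globally stable.*

PROOF. Theorem 1 of Korytowski and Smith (2017b) states that the equilibrium is stable and that a positive solution either converges to it or has a limit set consisting of nonconstant positive orbits. On these orbits $H$, $H_n$ and $Z$ are constant, and

$$
\dot H_i=H_i(P_i^*-P_i),\qquad\dot P_i=s_iP_i(H_i-H_i^*),\qquad i<n .
$$

Then $\sum_{i<n}H_i$ is constant, so Corollary 6.1 excludes the second alternative. □

Korytowski and Smith observed that this alternative would require a special resonance among the periods, and they considered it unlikely. Corollary 6.1 also removes the nonconstant alternative in Theorem 5.1 of Korytowski and Smith (2017a), which concerns one-to-one networks with Lotka–Volterra competition.

For nested networks with equal competition coefficients, Korytowski and Smith (2017a), Theorem 3.1, prove global stability. There the constraint on the limit set fixes the total food supply of the most general predator, and the species can be treated one after another. In (1.1) the weights $R_i$ of the persistent prey of a nested network necessarily differ, so that this induction does not start. Theorem 4.3 covers that situation.

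Limit sets of dissipative Lotka–Volterra systems have also been studied by reduction rules on the interaction graph; see Redheffer and Walter (1984) and Duarte, Fernandes and Oliva (1998). Those rules propagate the information that individual densities are constant, whereas here only one weighted sum is known to be constant. The use of stationary points at infinity to restrict invariant algebraic sets is classical; see Jouanolou (1979) and Kruff et al. (2019). For predator–prey systems the quadratic part vanishes on whole coordinate subspaces, and Lemmas 3.2 and 3.3 are needed to deal with these degenerate points.

The conditions of Theorem 4.1 are sufficient, and we do not claim that they are necessary. We do not know whether (4.1) and (4.2) can be omitted, or whether Theorem 4.3 remains true when rates within a module coincide.

## REFERENCES

BOTT, R. (1967). Vector fields and characteristic numbers. *Michigan Math. J.* **14** 231–244.

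BOTT, R. (1970). On a topological obstruction to integrability. *Proc. Sympos. Pure Math.* **16** 127–131.

BROWNE, C. J. (2017). Global properties of nested network model with application to multi-epitope HIV/CTL dynamics. *J. Math. Biol.* **75**. arXiv:1606.07748.

BROWNE, C. J. and SMITH, H. L. (2018). Dynamics of virus and immune response in multi-epitope network. *J. Math. Biol.* **77**. arXiv:1705.01188.

DUARTE, P., FERNANDES, R. L. and OLIVA, W. M. (1998). Dynamics of the attractor in the Lotka–Volterra equations. *J. Differential Equations* **149** 143–189.

GRIFFITHS, P. and HARRIS, J. (1978). *Principles of Algebraic Geometry*. Wiley, New York.

HOFBAUER, J. and IMHOF, L. A. (2009). Time averages, recurrence and transience in the stochastic replicator dynamics. *Ann. Appl. Probab.* **19** 1347–1368.

HOFBAUER, J. and SIGMUND, K. (1998). *Evolutionary Games and Population Dynamics*. Cambridge Univ. Press.

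IWASA, Y., MICHOR, F. and NOWAK, M. (2004). Some basic properties of immune selection. *J. Theoret. Biol.* **229** 179–188.

JOUANOLOU, J.-P. (1979). *Équations de Pfaff algébriques*. Lecture Notes in Math. **708**. Springer, Berlin.

JOVER, L. F., CORTEZ, M. H. and WEITZ, J. S. (2013). Mechanisms of multi-strain coexistence in host–phage systems with nested infection networks. *J. Theoret. Biol.* **332** 65–77.

KORYTOWSKI, D. A. and SMITH, H. L. (2017a). Persistence in phage-bacteria communities with nested and one-to-one infection networks. *Discrete Contin. Dyn. Syst. Ser. B* **22**. arXiv:1505.03827.

KORYTOWSKI, D. A. and SMITH, H. L. (2017b). Permanence and stability of a kill the winner model in marine ecology. *Bull. Math. Biol.* **79**. arXiv:1605.01017.

KRUFF, N., LLIBRE, J., PANTAZI, C. and WALCHER, S. (2019). Invariant algebraic surfaces of polynomial vector fields in dimension three. arXiv:1907.12536.

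NOWAK, M. A. and BANGHAM, C. R. M. (1996). Population dynamics of immune responses to persistent viruses. *Science* **272** 74–79.

REDHEFFER, R. and WALTER, W. (1984). Solution of the stability problem for a class of generalized Volterra prey–predator systems. *J. Differential Equations* **52** 245–263.

THINGSTAD, T. F. (2000). Elements of a theory for the mechanisms controlling abundance, diversity, and biogeochemical role of lytic bacterial viruses in aquatic systems. *Limnol. Oceanogr.* **45** 1320–1328.

WOLKOWICZ, G. S. K. (1989). Successful invasion of a food web in a chemostat. *Math. Biosci.* **93** 249–268.
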